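\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\E}{\mathbf{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbf{Pr}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Alg}{\textup{\textsc{Alg}}}
\newcommand{\Win}{\textup{\textsc{Win}}}
\newcommand{\ALG}{x_{\Alg}}
\newcommand{\OPT}{x_{\textup{\textsc{Opt}}}}
\newcommand{\prior}{\tilde F}
\newcommand{\A}{\mathcal{A}}

\title{A Counting Proof for Optimal Stopping with a Predicted Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

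\begin{abstract}
A stopping algorithm that is handed a predicted prior should profit from a correct prediction (consistency) and survive a wrong one (robustness). Bai, Huang, Lee, and Li proved consistency-robustness trade-offs for their bi-criteria algorithms, for the expected accepted value and for the probability of accepting the maximum. They also showed that the second trade-off is tight within the class. Their analysis relies on a reduction to infinitely many values, on Bellman equations, and on an asymptotic expansion of the resulting thresholds.

We give short proofs that need none of these tools. One counting identity, combined with the AM--GM inequality for the first objective and a balls-into-bins coupling for the second, gives the guarantees directly for every number of values. We also prove their impossibility theorem without a computer, and strengthen it: optimal consistency for the second objective rules out any positive robustness.
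\end{abstract}

\section{Introduction}

A decision maker sees $n$ i.i.d.\ values one at a time and may keep one of them, but only at the moment it appears. What she can achieve depends on what she knows about their distribution. With no information, Dynkin's secretary algorithm~\cite{Dynkin} picks the maximum with probability at least $1/\ee$. With full information, she can pick it with probability at least $\alpha^*\approx 0.580$~\cite{GM,Samuels}, or collect about $0.745$ of its expectation~\cite{HK,CFHOV}.

Bai, Huang, Lee, and Li~\cite{BHLL} asked how much of this advantage remains when the information cannot be trusted. This paper gives simpler proofs of their answers.

\subsection{Optimal Stopping with a Predicted Prior}

The values are drawn from an unknown prior $F$ on $[0,\infty)$, and the algorithm receives $n$ and a \emph{predicted prior} $\prior$. Write $\ALG$ for the accepted value (zero if there is none) and $\OPT$ for the maximum. The algorithm is \emph{$\Gamma$-competitive} for the MaxExp objective if $\E[\ALG]\ge\Gamma\E[\OPT]$, and for the MaxProb objective if it accepts a maximum value with probability at least $\Gamma$. It is \emph{$\alpha$-consistent} if it is $\alpha$-competitive whenever $\prior=F$, and \emph{$\beta$-robust} if it is $\beta$-competitive for all pairs $(F,\prior)$.

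\subsection{Overview of Results}

Give the values independent uniform arrival times in $[0,1]$. The \emph{bi-criteria algorithm} $\A(\prior,\theta)$ of~\cite{BHLL} stops at the first value that is the best so far and whose quantile under $\prior$ passes a non-increasing threshold $\theta(t)$.

Throughout, $\beta\in[0,1/\ee]$, and $\lambda_1\le\lambda_2$ are the roots of $-\lambda\ln\lambda=\beta$ in $[0,1]$, with $0\ln0=0$. The next two statements are the main theorems of~\cite{BHLL}.

\begin{theorem}[MaxExp algorithm]\label{thm:exp}
Let $\theta\colon[\lambda_1,\lambda_2]\to[0,1]$ be left-continuous and non-increasing with $\theta(\lambda_1)=1$. Extend it by $1$ on $[0,\lambda_1)$ and by $0$ on $(\lambda_2,1]$, and suppose that
\begin{equation}\label{eq:condition}
\int_z^1\int_0^t\frac{\theta(\max\{s,z\})^t}{t}\dd s\dd t~\ge~\alpha\,\theta(z)
\qquad\text{for all }z\in[\lambda_1,\lambda_2].
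\end{equation}
Then for every $n$, some bi-criteria algorithm is $\alpha$-consistent and $\beta$-robust for MaxExp.
\end{theorem}

\begin{theorem}[MaxProb algorithm]\label{thm:prob}
Let $\gamma\approx0.804$ be the positive root of $\sum_{k\ge1}\frac{\gamma^k}{k!\,k}=1$, and let
\[
\alpha(\beta)~=~\beta+\int_{\lambda_1}^{\lambda_2}\int_s^1\frac{\ee^{-\gamma t/(1-s)}}{t}\dd t\dd s.
\]
For every $n$, some bi-criteria algorithm is $\alpha(\beta)$-consistent and $\beta$-robust for MaxProb. This is tight: if for every $n$ some bi-criteria algorithm is $\alpha'$-consistent and $\beta$-robust for MaxProb, then $\alpha'\le\alpha(\beta)$.
\end{theorem}

Tightness has to refer to all $n$, since for $n=1$ both ratios can equal $1$. Our proof also bounds the slack at a fixed $n$: a $(\beta+1/n)$-robust bi-criteria algorithm has consistency at most $\alpha(\beta)+2/\sqrt n$.

The remaining theorem of~\cite{BHLL} concerns arbitrary algorithms. Let $v_n$ be the optimal probability of accepting the maximum of $n$ values known to be i.i.d.\ uniform on $[0,1]$. The full-information constant is $\alpha^*=\lim_{n\to\infty}v_n$~\cite{GM,Samuels}.

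\begin{theorem}[MaxProb hardness]\label{thm:hard}
Suppose that an algorithm is $\alpha$-consistent and $\beta$-robust for MaxProb for every $n$.
\begin{enumerate}
\item[(a)] The polytope $\mathcal P_{n,K,\prior}(\alpha,\beta)$ of~\cite{BHLL}, written out in Section~\ref{sec:lp}, is nonempty for all $n$, $K$, and $\prior$ on $\{1,\dots,K\}$.
\item[(b)] If $\beta>0$, then $\alpha\le\alpha^*-\frac\beta2\,\ee^{-4/\beta}$. In particular, $(\alpha,\beta)=(\alpha^*,1/\ee)$ is unattainable.
\end{enumerate}
\end{theorem}

Bai et al.\ exclude $(\alpha^*,1/\ee)$ by running a solver on the polytope. Part~(b) needs no computation and covers every $\beta>0$. Its gap is small, however, and it is not meant to replace their numerical curve.

\subsection{Overview of Techniques}

\paragraph{Counting Blockers.}
Once the values are fixed, the chance of accepting one of them depends on the others only through how many can block it at each time (Lemma~\ref{lem:count}). This identity unifies the three probability formulas derived separately in~\cite[Sections 5--7]{BHLL}. Robustness and its converse can be read off from it.

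\paragraph{An Exponent in Place of Sharding.}
For MaxExp, Bai et al.\ analyze the threshold $\theta^{1/n}$ as $n\to\infty$. They return to finite $n$ by implicit sharding, which changes the algorithm's clock and loses an arbitrarily small amount. We use $\theta^{1/(n-1)}$, because each value has $n-1$ competitors. By AM--GM, the limiting integrand is then a lower bound for every $n\ge2$. The limit and the reduction both disappear, and the exact guarantee holds for an unmodified bi-criteria algorithm.

\paragraph{One Derivative in Place of Backward Induction.}
For MaxProb, the winning probability is an integral over time of a function of one binomial count. Replacing this count by a Poisson variable lowers the integral, and by at most $2/\sqrt n$. A single derivative then gives an explicit threshold, its value, and its optimality. This replaces the Bellman equations and the expansion of their roots in~\cite[Appendices A and C]{BHLL}, and again makes sharding unnecessary.

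\paragraph{Hardness by Conditioning.}
The constraints of the polytope hold for the stopping probabilities of any algorithm that accepts only best-so-far values. Hence the reduction to minor-oblivious algorithms in~\cite[Appendix D]{BHLL} can be skipped. For part~(b), a robust algorithm must sometimes stop early on a low value, and an algorithm that trusts the prediction gains by waiting in those cases.

\subsection{Related Work}

\paragraph{Stopping with Predicted Priors.}
The model, the algorithms, and their three-phase thresholds are those of Bai et al.~\cite{BHLL}. We also borrow from them the observation that the best value so far determines whether the algorithm has stopped, the treatment of robustness with the values held fixed, and the use of truncated priors for hardness. Kehne and Kesselheim~\cite{KK} independently found the three-phase design and its robustness bound. They analyze a constant middle threshold under Poisson arrivals and prove an impossibility result for MaxExp. AmaniHamedani et al.~\cite{AAIKS} apply Theorem~\ref{thm:exp} to Bayesian optimal stopping. We know of no earlier proofs of the three theorems besides those in~\cite{BHLL}, and we use no result of that paper in ours.

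\paragraph{Stopping with Full Prior Information.}
Formulas in which each threshold contributes its own term to the winning probability go back to Gilbert and Mosteller~\cite{GM}; see also Nuti~\cite{Nuti} and~\cite[Section 7]{BHLL}. The hyperbola $\gamma/(1-s)$ is the classical optimal boundary in the Poisson model~\cite{Gnedin}. For a constant threshold, counting the values above it and differentiating a Poisson expectation are standard~\cite{EHLM,GC}. Our balls-into-bins coupling is the usual Poissonization, a relative of the embeddings in~\cite{Gnedin,Harb}, applied here to a single integer rather than to an algorithm. For MaxExp, we compare each value's chance of being accepted with its chance of being the maximum. Peng and Tang~\cite{PT} state this as a design principle for order selection, and they also measure thresholds against the maximum of the other values.

\section{Preliminaries}

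Two standard conventions are in force in Sections~\ref{sec:count}--\ref{sec:prob}.

\paragraph{Arrival Times.}
Value $x_i$ arrives at time $t_i$, where the $t_i$ are i.i.d.\ uniform on $[0,1]$ and independent of the values. An algorithm can produce these times itself by sorting $n$ uniform samples. We let $\Alg$ denote the accepted index.

\paragraph{Ties and Quantiles.}
Each value carries an independent uniform tag $\xi_i\in[0,1]$, and equal values are compared by their tags. We regard the tag as part of the value, so the values are almost surely distinct. The \emph{predicted quantile} of $x_i$ is
\[
u_i=(1-\xi_i)\,\prior(x_i^-)+\xi_i\,\prior(x_i),
\]
which is just $\prior(x_i)$ for a continuous cdf $\prior$. A larger value never has a smaller quantile. If $\prior=F$, the $u_i$ are i.i.d.\ uniform on $[0,1]$, and $u_i$ determines $x_i$ almost surely.

Let $\Win$ be the event that the algorithm accepts the largest value in this order. It implies success for MaxProb, and is equivalent to it when $F$ is continuous.

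\section{Bi-criteria Algorithms and a Counting Identity}\label{sec:count}

A \emph{threshold function} is a non-increasing map $\theta\colon[0,1]\to[0,1]$; it may depend on $n$.

\begin{definition}
A value is a \emph{record} if it exceeds all values that arrived before it. Value $x_i$ \emph{clears} time $s$ if $u_i>\theta(s)$ or $\theta(s)=0$.\footnote{The second clause spells out the convention of~\cite[Section 3]{BHLL} that a zero threshold lets every record through.} Let $\tau_i=\inf\{s: x_i\text{ clears }s\}$, where $\inf\emptyset=1$.
\end{definition}

\begin{tcolorbox}[title={Bi-criteria Algorithm $\A(\prior,\theta)$}]
Accept the first record that clears its own arrival time.
\end{tcolorbox}

Clearing is monotone: it is preserved when the value gets larger or the time gets later. It does not depend on the arrival times, and neither does the following notion.

\begin{definition}
Value $x_j$, $j\ne i$, \emph{blocks} $x_i$ at time $s$ if $x_j>x_i$ or $x_j$ clears $s$. Let $B_i(s)$ be the number of such $j$.
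\end{definition}

\begin{lemma}[Counting identity]\label{lem:count}
For any fixed values $x=(x_1,\dots,x_n)$ and any $i$,
\[
\Pr[\Alg=i\mid x]~=~\int_{\tau_i}^1\int_0^t\frac{(1-t)^{B_i(s)}}{t}\dd s\dd t.
\]
\end{lemma}

\begin{proof}
Value $x_i$ is rejected if $t_i<\tau_i$. Condition on $t_i=t>\tau_i$ and on the set $S$ of values arriving before $t$. If $S\ne\emptyset$, its largest member $y$ arrives at a uniform time $s\in[0,t]$. There are two cases.
\begin{itemize}
\item Some member of $S$ blocks $x_i$ at $s$. Then so does $y$. Thus $x_i$ is not a record or the algorithm has stopped by time $s$, and $x_i$ is not accepted.
\item No member of $S$ blocks $x_i$ at $s$. Then no value arriving in $[0,s]$ clears its arrival time, no record arrives in $(s,t)$, and $x_i$ is a record. Thus $x_i$ is accepted.
\end{itemize}
The conditional probability of accepting $x_i$ is therefore $\frac1t\int_0^t\Ind{\text{no member of $S$ blocks $x_i$ at $s$}}\dd s$, which is also correct for $S=\emptyset$. Now average over $S$, which omits each other value independently with probability $1-t$, and integrate over $t$.
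\end{proof}

To specialize the identity to the maximum, define for $s\in(0,1)$
\[
w_0(s)=-\ln s-1,\qquad w_k(s)=\int_s^1\frac{(1-t)^{k-1}}{t}\dd t\quad(k\ge1),\qquad w_\infty(s)=0.
\]
All of these are bounded in absolute value by the integrable function $1-\ln s$, so we may exchange integrals and expectations freely. They satisfy
\begin{equation}\label{eq:w}
w_1\ge w_2\ge\dots\ge0,\qquad
\int_0^\lambda w_0(s)\dd s=-\lambda\ln\lambda,\qquad
\int_0^1w_k(s)\dd s=\frac1k\quad(k\ge1),
\end{equation}
where the last equality follows by integrating over $s$ first.

\begin{corollary}\label{cor:win}
Let $N(s)$ be the number of values that clear $s$. Then
\[
\Pr[\Win\mid x]=\int_0^1w_{N(s)}(s)\dd s.
\]
\end{corollary}

\begin{proof}
Let $x_i$ be the maximum. Then $B_i(s)=\max\{N(s)-1,0\}$, and $N(s)$ is zero before $\tau_i$ and positive after it. For $t<\tau_i$ the inner integral in Lemma~\ref{lem:count} equals $1$, so
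\[
\Pr[\Win\mid x]=\int_0^1\int_0^t\frac{(1-t)^{B_i(s)}}{t}\dd s\dd t-\tau_i
=\int_0^1\bigg(\int_s^1\frac{(1-t)^{B_i(s)}}{t}\dd t-\Ind{N(s)=0}\bigg)\dd s.
\]
The last integrand is $w_{N(s)}(s)$.
\end{proof}

\section{Proof of Robustness}

Call a threshold function \emph{$\beta$-admissible} if it equals $1$ on $[0,\lambda_1)$ and $0$ on $(\lambda_2,1]$. By concavity, $-\lambda\ln\lambda\ge\beta$ holds exactly when $\lambda\in[\lambda_1,\lambda_2]$.

\begin{lemma}\label{lem:robust}
If $\theta$ is $\beta$-admissible, then $\A(\prior,\theta)$ is $\beta$-robust for both objectives. Conversely, if $\A(\prior,\theta)$ is $(\beta+1/n)$-robust for MaxProb, then $\theta$ is $\beta$-admissible.
\end{lemma}

\begin{proof}
Fix the values, and let $\tau=\min_i\tau_i$ be the time at which $N$ becomes positive. By Corollary~\ref{cor:win} and~\eqref{eq:w},
\begin{equation}\label{eq:split}
\Pr[\Win\mid x]=-\tau\ln\tau+\int_\tau^1w_{N(s)}(s)\dd s~\ge~-\tau\ln\tau.
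\end{equation}
If $\theta$ is $\beta$-admissible, then $\tau\in[\lambda_1,\lambda_2]$. So the maximum is accepted with probability at least $\beta$ for every $x$, which gives robustness for both objectives.

For the converse, let $F$ be uniform on $[1,2]$. If $\prior$ is uniform on $[0,1]$, then all $u_i=1$ and $\tau=\inf\{s:\theta(s)<1\}$. If $\prior$ is uniform on $[2,3]$, then all $u_i=0$ and $\tau=\inf\{s:\theta(s)=0\}$. In both cases $N(s)=n$ after $\tau$, so the integral in~\eqref{eq:split} is at most $1/n$. Robustness then forces $-\tau\ln\tau\ge\beta$. Hence both infima lie in $[\lambda_1,\lambda_2]$, and $\theta$ is $\beta$-admissible.
\end{proof}

\section{Algorithm for MaxExp: Proof of Theorem~\ref{thm:exp}}

If $n=1$, the zero threshold accepts the only value. This suffices, since~\eqref{eq:condition} at $z=\lambda_1$ gives $\alpha\le1$. For $n\ge2$, run $\A(\prior,\theta^{1/(n-1)})$, which is $\beta$-robust by Lemma~\ref{lem:robust}.

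Let $\prior=F$. Condition on $u_i>0$, and let $q=u_i^{n-1}$ be the conditional probability that $x_i$ is the maximum. We show that $x_i$ is accepted with conditional probability at least $\alpha q$.

Each other value independently fails to block $x_i$ at $s$ with probability $p=\min\{q,\theta(s)\}^{1/(n-1)}$. The weighted AM--GM inequality $1-t+tp\ge p^t$ gives, for $0<t<1$,
\begin{equation}\label{eq:amgm}
\E\big[(1-t)^{B_i(s)}\mid u_i\big]=(1-t+tp)^{n-1}~\ge~\min\{q,\theta(s)\}^t.
\end{equation}

Put $z=\tau_i=\inf\{s:\theta(s)<q\}\in[\lambda_1,\lambda_2]$. Left-continuity and $\theta(\lambda_1)=1$ imply $\theta(z)\ge q$, so $\rho=q/\theta(z)$ lies in $(0,1]$. The number $\rho\,\theta(\max\{s,z\})$ is at most $\rho\,\theta(z)=q$ and at most $\theta(s)$. Since $\rho^t\ge\rho$, the right-hand side of~\eqref{eq:amgm} is at least $\rho\,\theta(\max\{s,z\})^t$. By Lemma~\ref{lem:count} and~\eqref{eq:condition},
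\[
\Pr[\Alg=i\mid u_i]~\ge~\rho\int_z^1\int_0^t\frac{\theta(\max\{s,z\})^t}{t}\dd s\dd t~\ge~\rho\,\alpha\,\theta(z)~=~\alpha q.
\]
Multiplying by $x_i$, taking expectations, and summing over $i$, we get
\[
\E[\ALG]~\ge~\alpha\sum_{i=1}^n\E\big[x_iu_i^{n-1}\big]~=~\alpha\E[\OPT].
\]
This proves Theorem~\ref{thm:exp}.\qed

\section{Algorithm for MaxProb: Proof of Theorem~\ref{thm:prob}}\label{sec:prob}

Let $P_c$ be a Poisson variable with mean $c\in[0,\infty]$, where $P_\infty=\infty$, and define
\[
H(s,c)=\E\big[w_{P_c}(s)\big].
\]
In particular, $H(s,0)=w_0(s)$ and $H(s,\infty)=0$.

\subsection{Performance Analysis}

\begin{lemma}\label{lem:poisson}
For any threshold function $\theta$, let $c(s)=-n\ln\theta(s)$. If $\prior=F$, then
\[
0~\le~\Pr[\Win]-\int_0^1H(s,c(s))\dd s~\le~\frac2{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Fix $s$. Throw an infinite sequence of balls independently and uniformly into $n$ bins, and let $P=P_{c(s)}$ be independent of them. The first $P$ balls leave each bin empty independently with probability $\ee^{-c(s)/n}=\theta(s)$. So the number $N$ of bins they occupy is distributed as $N(s)$.

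Let $D\ge1$ be the largest number such that the first $D$ balls land in distinct bins. Either $P\le D$ and $N=P$, or $D\le N\le P$. In both cases, \eqref{eq:w} gives
\[
0\le w_N(s)-w_P(s)\le w_D(s).
\]
Take expectations and integrate over $s$. By Corollary~\ref{cor:win} and~\eqref{eq:w}, the difference in the lemma lies between $0$ and $\E[1/D]$. Finally, $\Pr[D=k]\le k/n$, so the outcomes $D\le\sqrt n$ and $D>\sqrt n$ each contribute at most $1/\sqrt n$ to $\E[1/D]$.
\end{proof}

\begin{lemma}\label{lem:max}
For $s\in(0,1)$, the maximum of $H(s,c)$ over $c\in[0,\infty]$ is attained at $c=\gamma/(1-s)$ and equals
$\int_s^1\ee^{-\gamma t/(1-s)}\,t^{-1}\dd t$.
\end{lemma}

\begin{proof}
We have $w_1(s)-w_0(s)=1$ and $w_{k+1}(s)-w_k(s)=-(1-s)^k/k$ for $k\ge1$. Differentiating $H(s,c)=\ee^{-c}\sum_{k\ge0}w_k(s)\,c^k/k!$ gives
\[
\frac{\partial H}{\partial c}(s,c)=\E\big[w_{P_c+1}(s)-w_{P_c}(s)\big]
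=\ee^{-c}\bigg(1-\sum_{k\ge1}\frac{(c(1-s))^k}{k!\,k}\bigg).
\]
This changes sign once, from positive to negative, at $c=\gamma/(1-s)$. Because it vanishes there,
\[
H(s,c)=\E\big[w_{P_c+1}(s)\big]=\int_s^1\frac{\E[(1-t)^{P_c}]}{t}\dd t=\int_s^1\frac{\ee^{-ct}}{t}\dd t
\]
at that point. This value also exceeds $H(s,\infty)=0$.
\end{proof}

For a $\beta$-admissible $\theta$, we have $c(s)=0$ before $\lambda_1$ and $c(s)=\infty$ after $\lambda_2$. By~\eqref{eq:w} and Lemma~\ref{lem:max},
\begin{equation}\label{eq:opt}
\int_0^1H(s,c(s))\dd s~=~\beta+\int_{\lambda_1}^{\lambda_2}H(s,c(s))\dd s~\le~\alpha(\beta),
\end{equation}
with equality for the $\beta$-admissible threshold function
\[
\theta_n(s)=\begin{cases}
1&s<\lambda_1;\\
\exp\big(-\frac{\gamma}{n(1-s)}\big)&\lambda_1\le s<\lambda_2;\\
0&s\ge\lambda_2.
\end{cases}
\]
Hence $\A(\prior,\theta_n)$ is $\alpha(\beta)$-consistent by Lemma~\ref{lem:poisson} and $\beta$-robust by Lemma~\ref{lem:robust}.

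\subsection{Tightness of the Trade-off}

Lemma~\ref{lem:poisson}, applied to a continuous $F$, and~\eqref{eq:opt} show that every $\beta$-admissible threshold has consistency at most $\alpha(\beta)+2/\sqrt n$. By Lemma~\ref{lem:robust}, this covers every $(\beta+1/n)$-robust bi-criteria algorithm.

Now suppose that for every $n$ some bi-criteria algorithm is $\alpha'$-consistent and $\beta$-robust. If $\beta>0$, we get $\alpha'\le\alpha(\beta-1/n)+2/\sqrt n$ for all $n\ge1/\beta$. If $\beta=0$, every threshold function is admissible, so $\alpha'\le\alpha(0)+2/\sqrt n$. The function $\alpha(\cdot)$ is continuous, since $\lambda_1$ and $\lambda_2$ depend continuously on $\beta$. Letting $n\to\infty$ gives $\alpha'\le\alpha(\beta)$ and proves Theorem~\ref{thm:prob}.\qed

\section{Hardness for MaxProb: Proof of Theorem~\ref{thm:hard}}

This section is independent of the previous ones. Index the values in order of arrival, and count the acceptance of any maximum value as a success. Let $T$ be the accepted index, with $T=\infty$ if there is none, and let $M_t=\max\{x_1,\dots,x_t\}$.

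All probabilities refer to the case $F=\prior$. Conditioned on $M_n\le k$, the values are still i.i.d., now from $\prior$ truncated at $k$. So robustness implies
\begin{equation}\label{eq:truncate}
\Pr[\text{success}\mid M_n\le k]\ge\beta\qquad\text{whenever }\prior(k)>0.
\end{equation}

\subsection{Feasibility of the Polytope}\label{sec:lp}

Let $\prior$ have probability mass function $\tilde f$ on $\{1,\dots,K\}$. Set $M_0=1$ and $\Delta^t(\ell)=\Pr[M_t=\ell]$. Given variables $y_{t,\ell}$, abbreviate
\[
b_{t,\ell}=\tilde f(\ell)\sum_{m=1}^{\ell}\Delta^{t-1}(m)\,y_{t-1,m},\qquad
a_{t,\ell}=b_{t,\ell}+\Delta^{t-1}(\ell)\,\prior(\ell-1)\,y_{t-1,\ell}-\Delta^t(\ell)\,y_{t,\ell},
\]
and $W_k=\sum_{t=1}^n\sum_{\ell=1}^k\prior(\ell)^{n-t}a_{t,\ell}$. In this notation, the constraints that define $\mathcal P_{n,K,\prior}(\alpha,\beta)$ in~\cite[Section 8]{BHLL} are, for $1\le t\le n$ and $1\le\ell,k\le K$,
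\[
y_{0,\ell}=1,\qquad 0\le y_{t,\ell}\le1,\qquad 0\le a_{t,\ell}\le b_{t,\ell},\qquad W_K\ge\alpha,\qquad W_k\ge\beta\,\prior(k)^n.
\]

As usual for secretary linear programs~\cite{BJS}, we read a feasible point off the algorithm. We may assume that it accepts $x_t$ only if $x_t=M_t$: any other acceptance fails, and can be replaced by rejecting everything from then on. Put $y_{t,\ell}=\Pr[T>t\mid M_t=\ell]$, or $1$ if the condition has probability zero. Since $x_t$ is independent of the past,
\begin{align*}
b_{t,\ell}&=\Pr[T\ge t,\ M_{t-1}\le x_t=\ell],\\
\Delta^{t-1}(\ell)\,\prior(\ell-1)\,y_{t-1,\ell}&=\Pr[T\ge t,\ x_t<M_{t-1}=\ell].
\end{align*}
These sum to $\Pr[T\ge t,\,M_t=\ell]$, so $a_{t,\ell}=\Pr[T=t,\,M_t=\ell]$. This lies in $[0,b_{t,\ell}]$ because $T=t$ forces $x_t=M_t$. A value $\ell$ accepted at step $t$ succeeds with probability $\prior(\ell)^{n-t}$, so $W_k=\Pr[\text{success},\,M_n\le k]$. The last two constraints now follow from consistency and~\eqref{eq:truncate}. This proves part~(a).\qed

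\subsection{An Explicit Gap}

Let $\prior$ be uniform on $[0,1]$. Set $m=\lceil\beta n/2\rceil$ and $p=2/m$, with $n$ large enough that $p<1$. Let $G$ be the event that $T\le n-m$ and $M_T\le1-p$. Consider a second algorithm that copies the first, except that on $G$ it rejects $x_T$ and takes the next value above $1-p$.

Condition on a history up to step $T$ in which $G$ occurs, and let $r=n-T\ge m$. The first algorithm succeeds only if none of the $r$ remaining values exceeds $1-p$, which has probability $(1-p)^r$. The second succeeds if exactly one does, which has probability $rp(1-p)^{r-1}\ge2(1-p)^r$. Overall, the second algorithm succeeds with probability at most $v_n$, so
\[
v_n-\alpha~\ge~\E\big[(1-p)^{n-T};\,G\big]~=~\Pr[T\le n-m,\ M_n\le1-p].
\]
Given $M_n\le1-p$, the first algorithm succeeds with probability at least $\beta$ by~\eqref{eq:truncate}, while the maximum is among the last $m$ values with probability $m/n$. Thus $T\le n-m$ has conditional probability at least $\beta-m/n$, and
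\[
v_n-\alpha~\ge~\Big(1-\frac2m\Big)^n\Big(\beta-\frac mn\Big).
\]
As $n\to\infty$, this becomes $\alpha^*-\alpha\ge\frac\beta2\,\ee^{-4/\beta}$, which proves part~(b).\qed

\end{document}
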